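# Minimal Supergravity Inflation without a Tuned Slope

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study inflation driven by one chiral superfield with the canonical Kähler potential. In the model of Ross and Sarkar, the observed spectral index requires a parameter to be adjusted at the level of $10^{-6}$. We show that no such adjustment is needed in this framework. A symmetry protects a flat direction of positive energy only for the superpotential $\Phi^a$ with $3/4<a<1$, and the radial mode is then stabilized automatically. We deform this into an explicit model whose inflaton is the phase of $\Phi$. For a finite range of parameters we prove that the field rolls, without being trapped, to a supersymmetric Minkowski vacuum. No second field or stabilizing term is used, $|\Phi|$ is below the Planck scale during inflation, and only the cosmological constant is tuned. A representative choice gives $n_s\simeq0.969$ and $r\simeq0.02$, in agreement with present data. The reheat temperature is about $10^9$ GeV, so the gravitino must be heavy or diluted.

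## 1 Introduction

Slow-roll inflation needs a flat potential, whereas supergravity generally gives scalar fields a mass of order the Hubble parameter [1]. The most economical setting for this "$\eta$ problem" is a single hidden-sector superfield with canonical kinetic term. Ross and Sarkar [2], using the superpotential $\Delta^2(\Phi-1)^2$ of ref. [3], argued that it gives acceptable inflation without fine tuning, the required flatness being selected by the initial values of moduli. (We set $M_{\rm Pl}/\sqrt{8\pi}=1$.) They predicted a spectral index $n_s\simeq0.9$.

This value is now excluded. Planck, ACT, SPT and BICEP/Keck together give [4]

$$n_s=0.9682\pm0.0032,\qquad r<0.034, \tag{1}$$

where $r$ is the tensor-to-scalar ratio. Adding DESI data shifts the index to $0.9728\pm0.0029$. The model can be rescued by replacing $\Phi-1$ with $\Phi-0.999995$; loop corrections neither generate this shift nor disturb it [5].

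Other models with the same field content and kinetic term also rely on an unprotected flatness. Polynomial superpotentials work near an adjusted inflection point, where ref. [6] finds $r<10^{-8}$. New inflation with a linear superpotential needs a small quartic term in the Kähler potential [7]. Following Goncharov and Linde [8], Ferrara and Roest [9] showed that any potential can be reproduced by solving a differential equation for the superpotential. They note that the shift symmetry is then fully broken and that the gravitino mass grows exponentially along the trajectory.

Protection by a symmetry has required extra ingredients, such as a second chiral superfield [10,11], a vector multiplet [12], or a stabilizing term in the Kähler potential [13,14]. The use of a phase with monodromy as the inflaton is the "helical phase inflation" of Li, Li and Nanopoulos [11]. The closest work to ours is its single-superfield version by Ketov and Terada [13], in which an added Kähler term holds the radius at a super-Planckian value. They also used rational superpotentials to obtain plateaux [14].

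In this paper we show that these ingredients can all be dispensed with. We first find every flat direction of positive energy that a symmetry can protect in the minimal theory. We then construct a model on this basis and prove that inflation ends in the right vacuum. Finally we compute the perturbations in the slow-roll approximation and discuss reheating. To our knowledge, this is the first model with one superfield and the canonical Kähler potential that has a protected plateau, a supersymmetric Minkowski vacuum and a spectrum satisfying eq. (1).

## 2 Inflation in Minimal Supergravity

We write $\Phi=\sqrt x\,e^{i\theta}$ and take $K=\Phi^\dagger\Phi=x$. The kinetic energy is $|\dot\Phi|^2$ and the potential is

$$V=e^{x}\left(|W'+\Phi^*W|^2-3|W|^2\right)=e^G\left(|G_\Phi|^2-3\right),\qquad G=x+\ln|W|^2 . \tag{2}$$

If $W$ is real on the real axis $\Phi=\rho$, then with $Z=e^{\rho^2/2}W$ we have there

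$$V=Z'^2-3Z^2,\qquad V'=2Z'(Z''-3Z). \tag{3}$$

### 2.1 "Natural" flatness

#### 2.1.1 The inflection point

For $W=\Delta^2(\Phi-1-\delta)^2$, eq. (3) gives $V\simeq\Delta^4(1+16\delta\rho-4\rho^3)$ near the origin. The field therefore advances by $6\rho^2-8\delta$ per e-fold.

For $\delta\ge0$ the spectrum is at least as red as in ref. [2]. For $\delta<0$ there are at most $\pi/\sqrt{48|\delta|}$ e-folds, so fifty e-folds already require $|\delta|<10^{-4}$. Moreover, a term $\xi x^2$ in $K$ adds $-16\xi$ to the slow-roll parameter $\eta$ at the origin. We wish to remove both sensitivities.

#### 2.1.2 Flat directions

Suppose that $G$ is invariant under a one-parameter group of isometries of the $\Phi$ plane. Then the following holds.

*There is a non-trivial orbit of stationary points with $V>0$ if and only if, up to a shift of origin and a Kähler transformation,*

$$W=\Delta^2\Phi^a,\qquad \tfrac34<a<1. \tag{4}$$

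*This orbit is always stable.*

To see this, note that the group consists either of translations or of rotations, and that $G-x$ is harmonic.

For translations we may take $G$ to depend only on $X={\rm Re}\,\Phi$. Then $G''=4$, so after a shift $G=2X^2+{\rm const}$ and $V\propto e^{2X^2}(4X^2-3)$. The stationary points are $X=0,\pm\frac12$, and all have $V<0$.

For rotations, $G=x+a\ln x+{\rm const}$. Define

$$y=a+x,\qquad q=y^2-3x,\qquad P=e^xx^{a-1}. \tag{5}$$

Then

$$V=\Delta^4Pq,\qquad x\,\partial_xV=\Delta^4P\,y\,[\,y(y-1)-x\,]. \tag{6}$$

The root $y=0$ has $V<0$. At the other roots $x=y(y-1)$ and $q=y(3-2y)$, which are both positive exactly when $1<y<\frac32$. Since $a=y-x=1-(y-1)^2$, this is the range in eq. (4).

With $b=\sqrt{1-a}$, the orbit is the circle $x=b(1+b)$. Differentiating eq. (6) gives the radial mass,

$$m_{\rm rad}^2=2x\,\partial_x^2V=4\Delta^4Px=\frac{12x}{q}H^2>0, \tag{7}$$

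which completes the proof.

The potential (6) is not new. The Minkowski case $a=3/4$ goes back to ref. [15], and general $a$ was used in ref. [16] to test the de Sitter conjectures. Here the circle will serve as the inflationary trajectory. We take $a=8/9$, for which $|\Phi|=2/3$, $q=4/9$ and $m_{\rm rad}^2=12H^2$.

#### 2.1.3 Kähler corrections

The circle does not depend on $K$ being exactly canonical. For any $K(x)$, with $p=xK'$,

$$V=\Delta^4\,\frac{e^Kx^a}{xp'}\left[(a+p)^2-3xp'\right]. \tag{8}$$

For $K=x+\xi x^2$ and $a=8/9$, *a circle of minima with $V>0$ exists for every $\xi\le0.1$*. It suffices to show that the bracket is positive, since $V$ then diverges at both ends of the interval where $p'>0$.

If $\xi\le0$, we have $(a+p)^2\ge4ap>3xp'$. If $0<\xi\le0.1$, the bracket exceeds $q-4\xi x^2(3-y)$. This is positive for $y\ge3$, and is otherwise at least

$$\tfrac25x^3+\tfrac7{45}x^2-\tfrac{11}9x+\tfrac{64}{81}.$$

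For $x\le0.6$ the last two terms have a positive sum. For $x>0.6$, positivity follows from $x^3\ge3x-2$ and $x^2\ge2x-1$.

Thus a correction that respects the symmetry moves the circle without tilting it.

### 2.2 Constraints on the slope

To tilt the circle we multiply eq. (4) by a rational function $f$ of $\ln\Phi$, with real coefficients and $|f(\infty)|=1$. The phase now ranges over the real line. The potential is even and rational in $\theta$, and tends to eq. (6) as $|\theta|\to\infty$.

By eq. (7) the radial minimum is nondegenerate. The implicit function theorem therefore gives a valley whose height is ${\rm const}+{\cal O}(\theta^{-2})$, whatever the coefficients of $f$. When approached from below, this is a plateau of the polynomial attractor type [17].

Let $S=\partial_\theta\ln V$ on the valley floor, and let $N$ be the number of e-folds remaining. For motion that is nearly angular, the slow-roll formulae are

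$$\epsilon=\frac{S^2}{4x},\qquad \frac{dN}{d\theta}=\frac{2x}{S},\qquad r=16\epsilon,\qquad n_s-1=-2\epsilon+\frac{S}{2x}\frac{d\ln\epsilon}{d\theta}. \tag{9}$$

The amplitude $V/24\pi^2\epsilon=2.1\times10^{-9}$ fixes $\Delta$.

The remaining difficulty is the exit. At small $\theta$ the symmetry is badly broken and nothing holds the radius fixed. The field could be caught in a de Sitter minimum or fall into a region of negative energy. We now give a model in which neither happens.

## 3 An explicit model

We take

$$K=\Phi^\dagger\Phi,\qquad W=\Delta^2\left[\Phi^{8/9}f(z)+w\right],\qquad f(z)=\frac{z}{c-z},\qquad z=\ln\frac{\Phi}{\Lambda}, \tag{10}$$

with $\Lambda=\frac23e^{-s}$ and

$$4\le s\le5,\qquad 2s+10\le c\le s+17. \tag{11}$$

These ranges are chosen to keep the estimates below short. They are sufficient, and we do not claim that they are necessary.

We treat eq. (10) as an effective superpotential and do not derive it from a microscopic theory, although its ingredients are familiar. Gaugino condensation in $SU(N_c)$ with $N_f$ flavours of mass proportional to $\Phi$ gives the power $\Phi^{N_f/N_c}$ [18]. The factor $1+f=c/(c-z)$ has the form of a one-loop running coupling.

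The constant $w$ cancels the vacuum energy, as the perfect square does in ref. [2]:

$$w=\max_{u>0}\frac{\Lambda^ae^{-au}\,u}{c+u},\qquad\text{so that}\qquad wc\le\frac{\Lambda^a}{a\,e}<0.0083 . \tag{12}$$

Then $W\ge0$ on the real interval $0<\Phi\le\sqrt2$, and $W=W'=0$ at a point $\Phi_0<\Lambda$.

We set $\Delta=1$ until the spectrum is normalized, and write

$$z=\sigma+i\theta,\qquad \sigma=s+\tfrac12\ln\tfrac{9x}4,\qquad \tau=c-\sigma,\qquad g=\tau-\sigma,\qquad D=\tau^2+\theta^2 .$$

The potential is exactly

$$V=V_0+V_w+e^x(x-3)w^2,$$

where $V_0=P(q|f|^2+y\,\partial_\sigma|f|^2+|f'|^2)$. Since $|f|^2=1-cg/D$ and $|f'|^2=c^2/D^2$, we obtain

$$V_0=P\left(q-\frac{\alpha}{D}-\frac{\beta}{D^2}\right),\qquad \alpha=c\,(qg-2y),\qquad \beta=c\,(2y\tau g-c), \tag{13}$$

$$V_w=2wP\,x^{5/9}\,{\rm Re}\left(e^{ia\theta}U\right),\qquad U=f'-(3-y)f . \tag{14}$$

### 3.1 The end of inflation

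Let ${\cal R}$ be the region $0<x\le2$, $|\theta|\le18$, and let $E_*=\min_{0<x\le2}V(x,18)$. We shall prove the following for all parameters in the range (11).

*In ${\cal R}$ the potential is non-negative and strictly increasing in $|\theta|$. Its only stationary point is the supersymmetric Minkowski vacuum $\Phi_0$. Every homogeneous, spatially flat, expanding solution that starts in ${\cal R}$ with energy density below $E_*$ converges to this vacuum.*

No slow-roll approximation is made in the proof.

A subscript 0 on $\sigma,\tau,g,D$ denotes the value at $x=2$, where $\sigma_0=s+0.752$. Equation (11) gives

$$13.24\le\tau_0\le16.25,\qquad g_0\ge8.49,\qquad 1.29\le c/\tau_0\le1.41,\qquad c\ge18 . \tag{15}$$

With $t=\frac12\ln(2/x)\ge0$ we have $\tau=\tau_0+t$ and $g=g_0+2t$. Hence

$$\frac{g}{g_0}\ge\frac{\tau}{\tau_0},\qquad \frac{D}{D_0}\le\frac{\tau^2}{\tau_0^2},\qquad 1\le\frac{\tau}{\tau_0}\le e^{t/\tau_0}\le\left(\frac2x\right)^{1/24}. \tag{16}$$

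#### 3.1.1 The angular slope

Since $V$ is even in $\theta$, take $\theta>0$. We have

$$q/y=y-3+3a/y\ge2\sqrt{3a}-3>0.265 ,$$

so $qg>2y$ and $\alpha>0$. Also $c/(2y\tau g)<0.1$ by eq. (15), so $\beta\ge1.8\,cy\tau g$. Equations (13) and (16) then give

$$\partial_\theta V_0\ge\frac{4P\theta\beta}{D^3}\ge7.2\,Py\left(\frac x2\right)^{1/6}\frac{c\,\tau_0g_0\,\theta}{D_0^3}. \tag{17}$$

Next we bound the oscillating term. Let ${\cal D}=\partial_z+a$, acting at fixed $y$. Then

$$\partial_\theta V_w=-2wPx^{5/9}J,\qquad J={\rm Im}\left(e^{ia\theta}{\cal D}U\right).$$

Here $J(0)=0$, $|J|\le|{\cal D}U|$ and $|\partial_\theta J|\le|{\cal D}^2U|$.

In ${\cal R}$ we have $|f|\le1$ and $|f^{(k)}|\le k!\,c/\tau_0^{k+1}$. The latter is less than $0.107$, $0.017$ and $0.004$ for $k=1,2,3$. It follows that $|{\cal D}^jf|<1$ and $|{\cal D}^jf'|<0.12$ for $j=1,2$. Since $3-y=\frac{19}9-x>0$, we find

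$$|J|\le\left(\tfrac94-x\right)\min(1,\theta).$$

The concave function $x^{7/18}$ lies below its tangent at $x=0.3$, so $x^{7/18}\le0.383+0.812x$. The quadratic inequality $(0.383+0.812x)(\frac94-x)\le1.04\,y$ holds for all $x$. Writing $x^{5/9}=x^{7/18}x^{1/6}$, we obtain

$$|\partial_\theta V_w|\le2.34\,w\,Py\left(\frac x2\right)^{1/6}\min(1,\theta). \tag{18}$$

The ratio of the bound (17) to the bound (18) is

$$\frac{7.2\,g_0}{2.34\,wc}\,F(\theta),\qquad F(\theta)=\frac{c^2\tau_0\max(1,\theta)}{(\tau_0^2+\theta^2)^3}.$$

The function $F$ decreases on $[0,1]$ and has no interior minimum on $[1,18]$. Its least value is therefore at $\theta=1$ or $\theta=18$. By eq. (15),

$$F(1)\ge1.29^2\left(\frac{16.25}{16.25^2+1}\right)^3>3.8\times10^{-4},\qquad F(18)\ge\frac{18^3\times16.25}{(16.25^2+18^2)^3}>4.6\times10^{-4}.$$

With eq. (12), the ratio exceeds $1.19$. Thus $\partial_\theta V>0$ throughout ${\cal R}$ for $\theta>0$.

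#### 3.1.2 The real axis

All stationary points must now lie at $\theta=0$, where eq. (3) applies. Direct differentiation gives

$$\frac{x\,e^{-x/2}}{\rho^af'}\,(Z''-3Z)=\frac2\tau+(2y-1)+\left[(y-1)^2-\frac19\right]\frac{\sigma\tau}{c}-(2-x)\,x^{5/9}\,\frac{w\tau^2}{c}. \tag{19}$$

The first term is positive and the second is at least $7/9$. The square bracket has the sign of $x-\frac49$. The third term is therefore negative only for $0<\sigma<s$, where it is at least $-s/9\ge-5/9$. By eq. (16), the last term is smaller in magnitude than $3wc<0.025$.

Hence $Z''>3Z\ge0$. So $Z$ is strictly convex and $Z'$ vanishes only at $\Phi_0$. By eq. (3), $V$ decreases to zero at $\Phi_0$ and increases beyond it. Together with Section 3.1.1, this shows that $V\ge0$ in ${\cal R}$ and that $\Phi_0$ is the only stationary point. It is nondegenerate because $Z''>0$ there.

#### 3.1.3 Initial conditions

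We now examine the boundary of ${\cal R}$, using $V(x,\theta)\ge V(x,0)$.

As $x\to0$, $V(x,0)\to\infty$ because $|W'|\sim x^{-1/18}$. At $x=2$ and $\theta=0$ we have $f\ge0.29$ and $f'>0$, so $V_0\ge Pqf^2>1.34$. At $x=\frac49$ and $\theta=18$ we have $V_0<Pq<0.76$. At both points the terms in $w$ are smaller than $0.01$. Thus $E_*<0.77$ is the least value of $V$ on the boundary.

The energy density $E=|\dot\Phi|^2+V$ obeys

$$\dot E=-6H|\dot\Phi|^2,\qquad H=\sqrt{E/3}. \tag{20}$$

A solution with $E<E_*$ therefore stays in a compact part of phase space over the interior of ${\cal R}$. By LaSalle's invariance principle it approaches an invariant set on which $\dot E=0$. On such a set $\dot\Phi=0$, so the field sits at a stationary point, which must be $\Phi_0$. This completes the proof.

Since $V$ increases with $|\theta|$, the valley floor lies below $E_*$ for all $|\theta|<18$. The basin of the vacuum thus contains a neighbourhood of the whole floor, and no special initial phase is required.

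The result is also stable. On each compact set $V\le E_0<E_*$, the gradient of $V$ is bounded away from zero except near the nondegenerate minimum. The conditions $W=W'=0$ do not involve $K$. Convergence therefore persists under sufficiently small changes of $K$, $a$ and $f$, with $w$ readjusted.

### 3.2 The density perturbations

#### 3.2.1 The spectrum

We first neglect $w$. Define $L=f'/f=1/z+1/(c-z)$, $Y=y+L$ and $Q=|Y|^2-3x$, so that $V_0=P|f|^2Q$. Differentiating in $\sigma$ gives the equation of the valley floor,

$$({\rm Re}\,Y-1)|Y|^2-x\,{\rm Re}\,Y+{\rm Re}(Y^*L')=0 . \tag{21}$$

Differentiating in $\theta$ gives its slope,

$$S=-2\,{\rm Im}\,L-\frac{2\,{\rm Im}(Y^*L')}{Q}. \tag{22}$$

Equation (22) holds for any $K(x)$ if we put $Y=a+p+L$ and $Q=|Y|^2-3xp'$. The slope is small because $L$ and $L'$ decay with $\theta$. A symmetric Kähler correction changes only the coefficients of these small quantities.

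For $s=4$ and $c=18$ we obtain the values below. Each column can be checked by substitution in eqs. (21) and (22). The last row is the integral of $2x/S$.

| $\theta$ | 10 | 11 | 12 | 13 | 14 | 15 | 16 | 17 |
|---|---|---|---|---|---|---|---|---|
| $x$ | 0.189 | 0.222 | 0.248 | 0.2700 | 0.2881 | 0.3035 | 0.3167 | 0.3281 |
| $100\,S$ | 8.54 | 7.17 | 6.06 | 5.143 | 4.386 | 3.756 | 3.228 | 2.786 |
| $N(\theta)-N(10)$ | 0 | 5.3 | 12.5 | 21.8 | 33.6 | 48.2 | 66.1 | 87.6 |

This stretch alone provides nearly ninety e-folds, with $|\Phi|<0.6$.

Near $\theta=15$ we have $Q\simeq0.63$. The radial mass is then $m_{\rm rad}^2\simeq(12x/Q)H^2\simeq6H^2$, so radial fluctuations decay outside the horizon. The trajectory turns at the rate $|\dot\theta|/H=S/2x\simeq0.06$. The correction to the single-field spectrum is of order $(\dot\theta/H)^2$ [19], so eq. (9) applies. The field-dependent gravitino mass remains small, with $m_{3/2}^2=Vx/Q\simeq1.4H^2$.

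We now restore $w=4.3\times10^{-4}$ to first order. By eq. (14),

$$\frac{V_w}{V_0}=-A\cos\psi,\qquad A=\frac{2w\,x^{5/9}|3-Y|}{|f|\,Q},\qquad \psi=a\theta+\arg\left[f\,(3-Y)\right]. \tag{23}$$

For $14\le\theta\le16$ we have $A\simeq1.65\times10^{-3}$ and $\psi'\simeq0.94$. The leading shifts in the observables are

$$\delta n_s\simeq\frac{A\psi'^2\cos\psi}{x},\qquad \frac{\delta r}{r}\simeq\frac{2A\psi'\sin\psi}{S}. \tag{24}$$

The terms omitted here are a few times $10^{-4}$ in $n_s$, and $N$ changes by less than one. Using central differences of the table for $d\ln\epsilon/d\theta$, we find:

| $\theta$ at horizon crossing | $n_s$ for $w=0$ | $\psi-4\pi$ | $n_s$ | $r$ |
|---|---|---|---|---|
| 14 | 0.968 | 1.98 | 0.966 | 0.028 |
| 15 | 0.976 | 2.92 | 0.971 | 0.019 |
| 16 | 0.981 | 3.85 | 0.978 | 0.012 |

#### 3.2.2 Normalization to the CMB

For the reheat temperature found below, the standard matching condition [20] places the pivot scale $0.05\ {\rm Mpc}^{-1}$ at $N\simeq51$.

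To locate this point we need $N(10)$. Below $\theta=10$ the valley turns inwards and eq. (9) ceases to be accurate. At $\theta=10$, $dN/d\theta$ is 4.4 and is falling by about 1.7 per radian, which suggests six more e-folds. The lag of the field behind the floor adds a few. We adopt $N(10)=10\pm5$, which is an estimate rather than a bound. Horizon crossing then occurs at $\theta=14.6\pm0.4$, giving

$$n_s=0.969\pm0.002,\qquad r=0.022\pm0.004 . \tag{25}$$

The central value of $n_s$ is $0.3\sigma$ from eq. (1) and $1.3\sigma$ from the value that includes DESI. The agreement depends only weakly on our estimate, since the first two rows of the table already span fifteen e-folds.

The parameters need no fine adjustment either. Take $s=5$ and $c=20$, which lowers $\Lambda$ by a factor $e$. At $\theta=15$ the same formulae give $x=0.293$, $S=0.0376$ and $N(\theta)-N(10)\simeq47$, with $n_s\simeq0.974$ and $r\simeq0.02$. We have evaluated the spectrum only at these two points of the range (11).

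For $s=4$ and $c=18$, the potential at horizon crossing is $0.54\,\Delta^4$. The observed amplitude then requires

$$\Delta\simeq6.0\times10^{-3}\simeq1.5\times10^{16}\ {\rm GeV},\qquad H\simeq4\times10^{13}\ {\rm GeV}. \tag{26}$$

### 3.3 Reheating and gravitinos

For the same parameters the maximum in eq. (12) is at $u=1.06$. Hence

$$\Phi_0\simeq4.2\times10^{-3}\simeq1.0\times10^{16}\ {\rm GeV},\qquad m_\phi\simeq\Delta^2\Phi_0^{a-2}(f''+af')\simeq1.9\times10^{15}\ {\rm GeV}.$$

As in ref. [2], we let the visible sector couple only gravitationally. Endo et al. [21] showed that the inflaton then decays through the top Yukawa coupling $h_t$ at the rate

$$\Gamma=\frac{3h_t^2\,\Phi_0^2\,m_\phi^3}{128\pi^3}.$$

If this channel dominates, then with $h_t=0.6$ and $g_*=915/4$,

$$T_{\rm R}=\left(\frac{10}{\pi^2g_*}\right)^{1/4}\Gamma^{1/2}\simeq10^9\ {\rm GeV}. \tag{27}$$

On this point we do not improve on ref. [2], where $T_{\rm R}\sim10^5$ GeV. Equation (27) is too high for a TeV gravitino [21], unless there is later dilution, for example by thermal inflation [22]. For a given branching ratio, the yield from direct decay scales as $T_{\rm R}/m_\phi\propto\Phi_0m_\phi^{1/2}$, and this combination is about $10^{-4}$ in both models.

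Since $W=W'=0$ in our vacuum, the gravitino mass is set by a separate sector and is not tied to $H$. For $m_{3/2}\gtrsim10^3$ TeV the gravitino decays well before nucleosynthesis. The lightest superpartner must then be unstable or diluted.

## 4 Conclusions

We have returned to the question of ref. [2]: whether one hidden-sector superfield with canonical kinetic term can give successful inflation without fine tuning. The only positive-energy flat direction that a symmetry can protect in this theory is the circle of $W=\Phi^a$ with $3/4<a<1$. Minimal supergravity stabilizes its radius below the Planck scale, and the circle survives sizeable symmetric corrections to the Kähler potential.

The model (10) joins this circle to a supersymmetric Minkowski vacuum. We have proved that the homogeneous field reaches that vacuum throughout the range (11). The adjustment at the level of $10^{-6}$ needed by the original model is absent, and a change of $\Lambda$ by a factor $e$ leaves an acceptable spectrum. The model predicts $r\simeq0.02$, so an improvement of the present bound by a factor of about two would test it.

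Three limitations remain. The superpotential and its approximate $R$-symmetry are assumed rather than derived, and the cosmological constant is cancelled by hand. Our proof concerns the homogeneous field in the effective theory, so it does not cover preheating or states that may become light near $\Phi=0$ during the first oscillations. Finally, a weak-scale gravitino requires a later release of entropy.

## References

[1] E. J. Copeland, A. R. Liddle, D. H. Lyth, E. D. Stewart and D. Wands, *Phys. Rev.* **D49** (1994) 6410.

[2] G. G. Ross and S. Sarkar, *Nucl. Phys.* **B461** (1996) 597, hep-ph/9506283.

[3] R. Holman, P. Ramond and G. G. Ross, *Phys. Lett.* **B137** (1984) 343.

[4] L. Balkenhol et al., arXiv:2512.10613.

[5] J. Ellis, T. Gherghetta, K. Kaneta, W. Ke and K. A. Olive, arXiv:2603.02389, Section 3.1.

[6] M. Drees and W. Zhao, arXiv:2504.07769.

[7] K.-I. Izawa and T. Yanagida, *Phys. Lett.* **B393** (1997) 331.

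[8] A. S. Goncharov and A. D. Linde, *Phys. Lett.* **B139** (1984) 27.

[9] S. Ferrara and D. Roest, arXiv:1608.03709.

[10] M. Kawasaki, M. Yamaguchi and T. Yanagida, *Phys. Rev. Lett.* **85** (2000) 3572.

[11] T. Li, Z. Li and D. V. Nanopoulos, *Phys. Rev.* **D91** (2015) 061303, arXiv:1409.3267.

[12] I. Antoniadis, A. Chatrabhuti, H. Isono and R. Knoops, arXiv:1706.04133.

[13] S. V. Ketov and T. Terada, arXiv:1509.00953.

[14] S. V. Ketov and T. Terada, arXiv:1606.02817.

[15] M. Claudson, L. J. Hall and I. Hinchliffe, *Phys. Lett.* **B130** (1983) 260.

[16] S. Ferrara, M. Tournoy and A. Van Proeyen, arXiv:1912.06626, Section 6.

[17] R. Kallosh and A. Linde, arXiv:2202.06492.

[18] K. Intriligator and N. Seiberg, hep-th/9509066.

[19] X. Chen and Y. Wang, arXiv:0911.3380.

[20] Planck Collaboration, arXiv:1807.06211.

[21] M. Endo, M. Kawasaki, F. Takahashi and T. T. Yanagida, hep-ph/0607170.

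[22] D. H. Lyth and E. D. Stewart, *Phys. Rev.* **D53** (1996) 1784.
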